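\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\at}[1]{\langle #1\rangle}

\begin{document}

\title{Osculating spaces of large codimension and split polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conjecture of Bolognesi and Pirola predicts that the general osculating space of codimension two to a monomial curve does not meet the curve again. We prove that no statement of this kind holds in any fixed codimension. For all $c,m\geq 2$ there is a monomial curve in some $\bP^n$ whose general osculating space of codimension $c$ contains $m-1$ further points of the curve, obtained by multiplying the parameter by the $m$-th roots of unity. For $m$ prime, the least such $n$ lies between $\frac12m^{c/2}$ and $(mc)^{O(c)}$. The arithmetic part of the proof constructs a polynomial with distinct rational roots, all in one residue class, that is constant on a long arithmetic progression.
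\end{abstract}

\section*{Introduction}

Let $A$ be a set of $n+1$ integers whose differences have no common factor, and let $C_A\subset\bP^n$ be the monomial curve parametrized by the injective map
$$\phi:\bC^*\to\bP^n,\qquad t\mapsto[\,t^a\,]_{a\in A}.$$
For $1\le c\le n$ we write $O_c(t)$ for the osculating space of codimension $c$ at $\phi(t)$. If $c\geq2$, one does not expect $O_c(t)$ to contain a second point of the curve.

For tangent lines to arbitrary space curves the question goes back to Terracini \cite{Te}. Kaji \cite{Ka} answered it for curves with unramified normalization, by a local analysis that leads to monomial curves. Bolognesi and Pirola \cite{BP} developed this reduction and settled the monomial case $n=3$. They conjectured \cite[Conjecture 1.2]{BP} that $\phi(z)\notin O_2(1)$ for every $A$ and every $z\neq1$. In their formulation $A=\{0,a_1,\dots,a_n\}$, and the matrix with rows $(a_i,a_i^2,\dots,a_i^{n-2},z^{a_i}-1)$ should have rank $n-1$.

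In the appendix to \cite{BP}, Corvaja and Zannier proved that there are at most finitely many exceptions for $n=4$. Amoroso, Sombra and Zannier \cite[\S6]{ASZ} gave further evidence by the method of unlikely intersections. They deal with numbers $z$ that are not roots of unity, and set the other case aside.

Roots of unity cannot be ignored, however. The cubic $(21x-x^3)/20$ equals $1$ at $1,4,-5$ and equals $-1$ at $-1,-4,5$. So for $A=\{\pm1,\pm4,\pm5\}$ the primitive cube roots of unity give points of $O_2(1)$, by Lemma \ref{dict} below. One could regard this as an accident, and hope that the conjecture becomes true in codimension three, or in some larger fixed codimension. Our main result excludes this.

\begin{theorem}\label{main}
For all $c,m\geq2$ there is a monomial curve $C_A\subset\bP^n$, with $n\le(mc)^{Cc}$, such that
$$\phi(zt)\in O_c(t)\qquad\text{for all }t\in\bC^*\text{ and all }z\text{ with }z^m=1.$$
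The constant $C$ depends only on the number of prime factors of $m$.
\end{theorem}

The second result says that such a curve needs exponentially many dimensions.

\begin{theorem}\label{bound}
Let $m$ be a prime and let $z$ be a primitive $m$-th root of unity. If $\phi(z)\in O_c(1)$, then $n\geq\frac12m^{c/2}$.
\end{theorem}

Thus for primes $m\geq c$ the least possible $n$ is $m^{\Theta(c)}$. For a fixed prime $m$, the largest codimension attained in dimension at most $n$ lies between constant multiples of $\log n/\log\log n$ and $\log n$. A logarithmic upper bound also holds for many other values of $z$ (Proposition \ref{other}).

Theorem \ref{main} follows from an arithmetic statement.

\begin{theorem}\label{split}
Let $m$ be a positive multiple of $4$ and let $k\geq3$. There is a non-empty set $B$ of at most $(mk)^{Ck}$ rational numbers $p/q$, with $(q,m)=1$ and $p\equiv q\pmod m$, such that
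$$\prod_{b\in B}(x-b)$$
takes the same value at $x=m,2m,\dots,km$. The constant $C$ depends only on the number of prime factors of $m$.
\end{theorem}

This gives a polynomial of degree $d$ that takes only two values on $d+k$ integers. Ideal solutions of the Prouhet--Tarry--Escott problem give such polynomials with $k=d$, but they are known only in small degree. For consecutive integers see \cite{GR}; if the values may range over an interval of length $d$, one can reach $k=\lfloor\log_2d\rfloor$ \cite{DH}. We know of no earlier proof that $k$ is unbounded for two values, even without congruence conditions.

The difficulty in Theorem \ref{split} is that the roots must be simple and that no poles are allowed. In this it differs from the product representations studied by Elliott \cite{El}, where exponents of both signs occur. We regard $p/q$ as a lattice point, so that each value of $x$ defines a projection of the lattice. This lets us use the switching components of discrete tomography \cite{HT,AT}. The general plan is borrowed from the theory of designs \cite{Ke}: find an approximate solution, solve the signed problem, and absorb the error by local changes.

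In section 1 we translate the problem into an exponential equation, deduce Theorem \ref{main} from Theorem \ref{split}, and prove the upper bounds. Section 2 solves the signed problem. Section 3 contains the proof of Theorem \ref{split}. In section 4 we give two applications and list the questions that we leave open.

\section{Monomial curves and exponential equations}

\subsection{The dictionary}

Put $W(x)=\prod_{a\in A}(x-a)$ and $F_A(t)=\sum_{a\in A}t^a/W'(a)$.

\begin{lemma}\label{dict}
For $z\in\bC^*$ and $1\le c\le n$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\phi(z)\in O_c(1)$.
\item[(ii)] $\phi(zt)\in O_c(t)$ for all $t\in\bC^*$.
\item[(iii)] There is a polynomial $f$ of degree at most $n-c$ with $f(a)=z^a$ for all $a\in A$.
\item[(iv)] $F_A$ vanishes to order at least $c$ at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The diagonal action of $\bC^*$ shows that (i) and (ii) are equivalent. Differentiating with $t\,d/dt$, we see that $O_c(1)$ is spanned by the vectors $(a^j)_{a\in A}$ with $j\le n-c$. So (i) is equivalent to (iii). By Lagrange interpolation, $\sum_a g(a)/W'(a)=0$ whenever $\deg g<n$. Hence $O_c(1)$ is cut out by the $c$ independent equations $\sum_a a^jy_a/W'(a)=0$, $0\le j<c$. For $y_a=z^a$ these are (iv).
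\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{split}]
Apply Theorem \ref{split} with $4m$ in place of $m$ and with $k=c+1$. Put $d=|B|$. Translate the set $\{4m,8m,\dots,4km\}\cup B$ by $-4m$, and multiply it by the positive rational number that turns it into a set $A$ of coprime integers. This number is a unit at every prime dividing $m$.

So $A=A'\sqcup A''$, where $A'$ consists of $c+1$ multiples of $m$, including $0$, and $A''$ consists of $d$ integers in a single class $u$ modulo $m$. There is a polynomial $G$ of degree $d$ that equals $1$ on $A'$ and $0$ on $A''$. If $z^m=1$, then
$$z^a=z^u+(1-z^u)G(a)\qquad\text{for all }a\in A.$$
Since $n=d+c$, Lemma \ref{dict} applies.
\end{proof}

\subsection{Two local bounds}

\begin{proof}[Proof of Theorem \ref{bound}]
Let $0\le j<c$. By Lemma \ref{dict} we have $\sum_a a^jz^a/W'(a)=0$, and also $\sum_a a^j/W'(a)=0$. Since $m$ is prime, the first relation says that the $m$ partial sums of $a^j/W'(a)$ over the residue classes modulo $m$ are equal. By the second they all vanish.

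Let $A_1,\dots,A_s$ be the non-empty residue classes in $A$. Then $s\geq2$. Put $n_r=|A_r|$ and choose $\alpha_r\in A_r$. In $\bQ[[1/x]]$ we have
$$\frac1{W(x)}=\sum_{r=1}^s\sum_{j>c}\frac{\gamma_{r,j}}{(x-\alpha_r)^j},\qquad \gamma_{r,j}=\sum_{a\in A_r}\frac{(a-\alpha_r)^{j-1}}{W'(a)},$$
because $\gamma_{r,j}=0$ for $1\le j\le c$.

Let $\nu$ be the $m$-adic valuation. Expand $\prod_{a\notin A_r}(x-a)^{-1}=\sum_i g_i(x-\alpha_r)^i$. The $g_i$ are $m$-adic integers and $g_0$ is a unit. We get $\gamma_{r,j}=\sum_i g_ih_{i+j-n_r}$, where $h_e$ is the complete symmetric polynomial of degree $e$ in the numbers $a-\alpha_r$, $a\in A_r$, and $h_e=0$ for $e<0$. As $\nu(h_e)\geq e$, it follows that $\nu(\gamma_{r,j})\geq j-n_r$ and that $\gamma_{r,n_r}$ is a unit. In particular $n_r>c$.

Now integrate $c$ times. Set
$$\Phi=\sum_{r}\sum_{j>c}\frac{\beta_{r,j}}{(x-\alpha_r)^{j-c}},\qquad \beta_{r,j}=\gamma_{r,j}\binom{j-1}{c}^{-1}.$$
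Then $\Phi^{(c)}=(-1)^cc!/W$, so $\Phi$ vanishes to order $n+1-c$ at infinity. By Kummer's theorem on binomial coefficients, $\nu(\beta_{r,j})\geq j-n_r-\log_mj$. Hence these valuations have a minimum $\mu$, and $\mu\le\nu(\beta_{r,n_r})\le0$. If $\nu(\beta_{r,j})=\mu$, then $j\le n_r+\log_mj$. This forces $j\le2n_r\le 2n$, and so $j\le n_r+\log_m(2n)$.

The reduction of $m^{-\mu}\Phi$ modulo $m$ is therefore a rational function, and it is non-zero because the $\alpha_r$ are distinct modulo $m$. It has at most $n+1-sc+s\log_m(2n)$ poles, and a zero of order at least $n+1-c$ at infinity. Thus $(s-1)c\le s\log_m(2n)$, and $c\le2\log_m(2n)$.
\end{proof}

The next bound uses an $\ell$-adic form of Rolle's theorem. It applies to all negative rational numbers and to all roots of unity of prime power order. For the standard facts on power series see \cite{Ro}.

\begin{proposition}\label{other}
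Let $z\neq0,1$ be an algebraic number such that $1/(z-1)$ is not an algebraic integer. If $\phi(z)\in O_c(1)$, then $c\le C(z)\log(2n)$.
\end{proposition}

\begin{proof}
Let $f$ be as in Lemma \ref{dict} and put $d=n-c$. The polynomial $f$ is not constant, and its coefficients are algebraic. Embed $\overline\bQ$ in a field $\bC_\ell$ in which $|z-1|<1$, and put $s=\log z$. Choose a power $h$ of $\ell$ with $z^h=e^{hs}$ and $|hs|\le\ell^{-3}$. For $0\le r<h$ the function
$$g(x)=z^{-r}e^{-s(x-r)}f(x)-1$$
is analytic for $|x-r|\le\ell|h|$. It vanishes at the $n_r$ elements of $A$ congruent to $r$ modulo $h$. Suppose that $n_r\geq1$.

The zeros of $g$ are those of $f(x)-z^re^{s(x-r)}$. At radius $\ell|h|$, each non-zero Taylor term of this series of index greater than $2d+2$ is smaller than the term of index $d+1$. So $g$ has at most $2d+2$ zeros in the disc. For $|h|\le\rho\le\ell|h|$, the dominant index of $g$ thus lies between $1$ and $2d+2$, and the Gauss norms satisfy
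$$\frac{|g|_\rho}{2d+2}\le\rho\,|g'|_\rho\le|g|_\rho .$$
As $\rho$ goes from $|h|$ to $\ell|h|$, the norm $|g|_\rho$ grows by a factor of at least $\ell^{n_r}$. Hence $g'$ has at least $n_r-1-\log_\ell(2d+2)$ zeros in the open disc $|x-r|<\ell|h|$.

These are zeros of the non-zero polynomial $f'-sf$, and the $h$ open discs are disjoint. Summing over $r$ gives $n+1\le d+h(1+\log_\ell(2d+2))$.
\end{proof}

\section{Switching relations}

In this section and the next, $m$ is a multiple of $4$, $k\geq3$, and $a_i=mi$ for $1\le i\le k$. A number or a vector is \emph{small} if its size is at most $(mk)^{C_1k}$. Here $C_1$ depends only on the number of prime factors of $m$, and it may increase from one statement to the next. The size $\|v\|$ of a vector is its maximum norm.

\subsection{Points and atoms}

Let $\cQ$ be the group of $k$-tuples of positive rationals with numerators and denominators prime to $m$, modulo the constant tuples. We write it additively. For an integer $u$ prime to $m$, the \emph{atom} $\at u_i\in\cQ$ is the class of the tuple with $|u|$ in place $i$ and $1$ elsewhere. We have
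\begin{equation}\label{atoms}
\at{uu'}_i=\at u_i+\at{u'}_i,\qquad -\at u_i=\sum_{j\neq i}\at u_j.
\end{equation}

A point $v=(p,q)\in\bZ^2$ is \emph{admissible} if $(q,m)=1$ and $p\equiv q\pmod m$. Its \emph{ratio} is $b=p/q$. The integers $L_i(v)=p-a_iq$ are then prime to $m$, and in particular non-zero. Put
$$[v]=\sum_{i=1}^k\at{L_i(v)}_i,\qquad \varepsilon(v)=(-1)^{(p-q)/m},\qquad \{v\}=\varepsilon(v)[v].$$
We call $v$ \emph{even} if $\varepsilon(v)=1$ and \emph{odd} otherwise. An admissible point is an odd multiple of a primitive admissible point. So all these notions depend only on the ratio, and we also write $[b]$ and $\{b\}$.

The class $[b]$ is represented by $(|a_i-b|)_i$. To prove Theorem \ref{split} it is enough to find a non-empty set $B$ of ratios, of the stated size, with
\begin{equation}\label{goal}
\sum_{b\in B}[b]=0.
\end{equation}
Indeed, the products $\prod_b(a_i-b)$ then agree up to sign. They are all congruent to $(-1)^{|B|}$ modulo $m$, so they are equal.

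Let $e_j=(a_j,1)$, so that $L_j(e_j)=0$. Given an admissible $v$, a set $J\subset\{1,\dots,k\}$ and integers $t_j\in m\bZ$, put $v_S=v+\sum_{j\in S}t_je_j$ for $S\subset J$. These points are admissible; they form a switching component. For $j\in J$, the form $L_j$ does not change when $j$ is added to $S$. Therefore
\begin{equation}\label{switch}
\sum_{S\subset J}(-1)^{|S|}[v_S]=\sum_{i\notin J}\ \sum_{S\subset J}(-1)^{|S|}\at{L_i(v_S)}_i .
\end{equation}
If $J=\{1,\dots,k\}$ and every $t_j\equiv m\pmod{2m}$, then $\varepsilon(v_S)=(-1)^{|S|}\varepsilon(v)$, and \eqref{switch} becomes
\begin{equation}\label{full}
-\{v\}=\sum_{S\neq\emptyset}\{v_S\}.
\end{equation}

\subsection{Small relations}

Call an element of $\cQ$ \emph{cheap} if it is a sum of a small number of terms $\pm[v]$ with $v$ small. Write
$$m^2\operatorname{lcm}(1,\dots,k)=MN,$$
where $M$ has the same prime factors as $m$ and $N$ is prime to $m$. Put $E=M^{2k}$ and $P=EM^2$. Since $M\le m^2k^{\omega}$, where $\omega$ is the number of prime factors of $m$, all these numbers are small.

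Fix an index $i$. For an integral Laurent polynomial $h=\sum h_uZ^u$ whose exponents are prime to $m$, put $\at h_i=\sum h_u\at u_i$. The \emph{length} of a polynomial is the sum of the absolute values of its coefficients. In the next three lemmas $u$ and $u'$ are small integers prime to $m$.

\begin{lemma}\label{basic}
If $s_1,\dots,s_{k-1}$ are small multiples of $M$, then $\at{Z^u\prod_j(1-Z^{s_j})}_i$ is cheap.
\end{lemma}

\begin{proof}
Index the $s_j$ by the set $J$ of all $j\neq i$. Choose $q\in[1,m]$ with $q\equiv Nu\pmod m$. Put $v=(Nu+a_iq,q)$ and $t_j=Ns_j/(a_j-a_i)$. Then $v$ is admissible, $t_j\in m\bZ$, and $L_i(v_S)=N(u+\sum_{j\in S}s_j)$. Now apply \eqref{switch}; the terms $\at N_i$ cancel.
\end{proof}

\begin{lemma}\label{withE}
If $u\equiv u'\pmod M$, then $E(\at u_i-\at{u'}_i)$ is cheap.
\end{lemma}

\begin{proof}
Consider the truncated expansion of $EU^{-1/M}$ at $U=1$,
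$$\psi(U)=E\sum_{j=0}^{k-2}\binom{-1/M}{j}(U-1)^j=\sum_w\psi_wU^w .$$
The denominator of $\binom{-1/M}{j}$ divides $M^{2j}$, and its absolute value is at most $1$. So $\psi$ has integer coefficients and small length, and $\psi(1)=E$. The polynomial
$$g(U,V)=\psi(U)-V\psi(UV^M)$$
vanishes to order at least $k-1$ at $(1,1)$. Its degree is at most $\delta=k(M+1)$.

A polynomial $h(U,V)$ of degree at most $\delta$ that vanishes to order $r\geq1$ at $(1,1)$ can be written as $(U-1)h_1+(V-1)h_2$, with
$$h_1=\frac{h(U,V)-h(1,V)}{U-1},\qquad h_2=\frac{h(1,V)-h(1,1)}{V-1}.$$
Both $h_1$ and $h_2$ vanish to order $r-1$, and the sum of their lengths is at most $\delta$ times the length of $h$. Doing this $k-1$ times, we write $g$ as a sum of a small number of terms
$$\pm U^\alpha V^\beta(U-1)^s(V-1)^{k-1-s},\qquad \alpha+\beta\le\delta.$$

Substitute $U=Z^{Mu}$ and $V=Z^{u'-u}$, and multiply by $Z^u$. Each term takes the form treated in Lemma \ref{basic}. The polynomial $g$ becomes $Z^u\psi(Z^{Mu})-Z^{u'}\psi(Z^{Mu'})$. Hence
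$$\sum_w\psi_w\big(\at{u(1+Mw)}_i-\at{u'(1+Mw)}_i\big)=E(\at u_i-\at{u'}_i)$$
is cheap.
\end{proof}

\begin{lemma}\label{noE}
If $u\equiv u'\pmod P$, then $\at u_i-\at{u'}_i$ is cheap.
\end{lemma}

\begin{proof}
For $1\le j\le k$, the part of $j$ composed of primes dividing $m$ divides $M$. As $j\binom{EM}{j}$ is a multiple of $EM$, it follows that $E$ divides $\binom{EM}{j}$. Expanding in powers of $Y-1$, we obtain
$$Y^{EM}-1=(Y-1)^{k-1}Q_1(Y)+E\,Q_2(Y)$$
with $Q_1,Q_2\in\bZ[Y]$ of degree at most $EM$. We may take the coefficients of $Q_1$ in $[0,E)$. Then both polynomials have small length, and $Q_2(1)=0$.

Write $u'=u+Ph$ and $Q_2=\sum c_wY^w$. Substitute $Y=Z^{Mh}$ and multiply by $Z^u$. This gives
$$\at{u'}_i-\at u_i=\at{Z^u(Y-1)^{k-1}Q_1(Y)}_i+\sum_wc_wE\big(\at{u+wMh}_i-\at u_i\big).$$
The right side is cheap by Lemmas \ref{basic} and \ref{withE}.
\end{proof}

\begin{proposition}\label{signed}
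Let $\sigma\in\cQ$ be an integral combination of classes $[v]$. Suppose that $\sigma$ is also a sum of at most $h$ atoms $\at u_i$ with $u$ small, where $h\geq1$. Then $\sigma$ is a sum of at most $\Lambda h$ terms $-\{v\}$, with $\Lambda$ and all the points $v$ small.
\end{proposition}

\begin{proof}
Let $\Gamma=(\bZ/P\bZ)^*/\{\pm1\}$, and let $\chi:\cQ\to\Gamma^k/\Gamma$ be reduction modulo $P$. The value $\chi([v])$ depends only on $v$ modulo $P$, and its order is less than $P$. So there is a sum $\eta$ of at most $P^3$ classes $[v]$, with $v\in[1,P]^2$, such that $\chi(\sigma+\eta)=0$.

Write $\sigma+\eta$ as a sum of at most $h+kP^3$ small atoms. The product of the atoms in place $i$ has the same class in $\Gamma$ for every $i$. After adding $0=\sum_i\at y_i$ for a suitable $y\in[1,P]$, we may assume that this class is trivial.

Let $u_1,\dots,u_r$ be the atoms in place $i$. Let $\rho_s\in(-P/2,P/2)$ be the residue of $u_1\cdots u_s$ modulo $P$, so that $\rho_0=1$ and $\rho_r=\pm1$. Then
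$$\sum_s\at{u_s}_i=\sum_s\big(\at{\rho_{s-1}u_s}_i-\at{\rho_s}_i\big),$$
and each difference is cheap by Lemma \ref{noE}. Thus $\sigma$ is a sum of at most $\Lambda h$ terms $\pm\{v\}$, with $\Lambda$ and the $v$ small. Finally, \eqref{full} with all $t_j=m$ turns a term $+\{v\}$ into $2^k-1$ terms $-\{v_S\}$.
\end{proof}

\section{The construction}

Let $R=(mk)^{Ck}$, where $C$ is a large integer. The constants in the word ``small'' will not depend on $C$. We write $X\lesssim Y$ if, for every $\epsilon>0$, we have $X\le R^\epsilon Y$ as soon as $C$ is large in terms of $\epsilon$ and of the number of prime factors of $m$. Small numbers are $\lesssim1$. So is the number $\tau(u)$ of divisors of a non-zero integer $u$ with $|u|\le R^6$.

\subsection{An approximate solution}

Let $\Omega$ be the set of ratios of the odd admissible points in the thin rhombus
\begin{equation}\label{rhombus}
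|p|+R|q|\le R^3 .
\end{equation}
If a point lies in the rhombus, so do the two primitive points with the same ratio.

\begin{lemma}\label{bulk}
We have $R^4\le|\Omega|\le R^6$. Moreover $-\sum_{b\in\Omega}[b]$ is a sum of $\lesssim R^3$ atoms $\at u_i$ with $|u|\le R^3$.
\end{lemma}

\begin{proof}
For $u>0$ prime to $m$, let $X_i(u)$ be the number of primitive odd admissible points in the rhombus with $L_i(v)=u$. It vanishes for $u>R^3$. Each element of $\Omega$ has exactly one primitive representative with $L_i>0$. So by \eqref{atoms},
\begin{equation}\label{xray}
\sum_{b\in\Omega}[b]=\sum_{i,u}X_i(u)\at u_i=\sum_{i,u}\big(X_i(u)-X_1(u)\big)\at u_i .
\end{equation}

The point $(u+a_iq,q)$ is odd and admissible exactly when $u+(a_i-1)q\equiv m\pmod{2m}$. This determines one class of $q$ modulo $2m$. The point is primitive when $(u,q)=1$. For $u\le R^3$ it lies in the rhombus when $q$ belongs to an interval of length
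$$l_i(u)=\frac{2R(R^3-u)}{R^2-a_i^2}\quad(u\geq a_iR^2),\qquad l_i(u)=\frac{2R^3}{R+a_i}\quad(u\le a_iR^2).$$
Since $u$ is prime to $2m$, M\"obius inversion gives
$$X_i(u)=\frac{\varphi(u)}{2mu}\,l_i(u)+O(\tau(u)).$$

The length $l_i(u)$ differs from $2(R^3-u)/R$ by $O(a_i^2)$ in the first range and by $O(a_iR)$ in the second. Hence $\sum_u|X_i(u)-X_1(u)|\lesssim R^3$. The second assertion now follows from \eqref{xray}, if we remove the negative signs by \eqref{atoms}. The formula for $X_1$ also gives $R^5\lesssim|\Omega|$, and the upper bound for $|\Omega|$ is trivial.
\end{proof}

Call a finite set $T$ of ratios \emph{legal} if all its odd elements belong to $\Omega$. For such a set, the symmetric difference $\Omega\triangle T$ is obtained by removing odd elements and adding even ones. Therefore
\begin{equation}\label{toggle}
\sum_{b\in\Omega\triangle T}[b]=\sum_{b\in\Omega}[b]+\sum_{b\in T}\{b\}.
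\end{equation}
We shall build a legal $T$ for which the right side vanishes.

\subsection{Random choices}

We say that a random admissible point $w$ \emph{slides}, given some data, if conditionally on these data it is uniformly distributed on a set $\{w^*+te_j\}$, where $t$ runs through an arithmetic progression with small difference and with $\gtrsim R^2$ terms.

A family of at most $R^{0.1}$ random admissible points, of size at most $R^5$, is \emph{well spread} if it satisfies the following conditions.
\begin{enumerate}
\item[(a)] Each member equals any given point with probability $\lesssim R^{-4}$.
\item[(b)] Each member slides, given suitable data. Of any two members, one slides given data that determine the other.
\end{enumerate}

\begin{lemma}\label{select}
Let $\cU$ be a set of at most $R^{3.1}$ rational numbers. With positive probability, the ratios of the members of a well spread family are distinct and lie outside $\cU$.
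\end{lemma}

\begin{proof}
When $w=(p,q)$ slides along $e_j$, the non-zero integer $y=L_j(w)$ is constant. The ratio of $w$ is $a_j+y/q$, so it takes each value at most once. Hence two given members have the same ratio with probability $\lesssim R^{-2}$.

The number $\gcd(p,q)$ divides $y$. A given divisor $g$ of $y$ divides $q$ with conditional probability $\lesssim g^{-1}+R^{-2}$. As $\tau(y)\lesssim1$, the probability that $\gcd(p,q)>R^{0.4}$ is $\lesssim R^{-0.4}$.

There are at most $2R^{3.5}$ points with ratio in $\cU$ and $\gcd(p,q)\le R^{0.4}$. By (a), a member is one of them with probability $\lesssim R^{-0.5}$. Summing over the members and the pairs of members, the total probability of failure is $\lesssim R^{-0.3}$.
\end{proof}

The following operation replaces a point by points of size about $R^2$. Let $v$ be a random admissible point with $\|v\|\le H\le R^2/4$. Suppose that
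\begin{equation}\label{flat}
\Pr\big(L_j(v)=y\big)\lesssim1/H\qquad\text{for all }j\text{ and }y.
\end{equation}
Choose, uniformly and independently of each other and of $v$, integers
$$\lambda\in\Big[1,\frac{R^2}{4H}\Big],\quad \lambda\equiv1\ (\mathrm{mod}\ m),\qquad t_1,\dots,t_k\in\Big[1,\frac{R^2}{4mk^2}\Big],\quad t_j\equiv m\ (\mathrm{mod}\ 2m).$$
The \emph{scattering} of $v$ is the family of the points
$$w_S=\lambda v+\sum_{j\in S}t_je_j,\qquad \emptyset\neq S\subset\{1,\dots,k\}.$$

\begin{lemma}\label{scatter}
The scattering of $v$ is well spread, it lies in the rhombus \eqref{rhombus}, and $\sum_S\{w_S\}=-\{v\}$.
\end{lemma}

\begin{proof}
We have $\|w_S\|\le R^2/2$, so $w_S$ lies in the rhombus. The identity is \eqref{full}, since $\{\lambda v\}=\{v\}$. The point $w_S$ slides with $t_j$ for any $j\in S$, and two different sets $S$ differ in some index $j$. This proves (b).

If $|S|\geq2$, property (a) follows by varying two of the $t_j$. Let $S=\{j\}$. There are $\gtrsim R^2/H$ choices of $\lambda$. So for every possible value $y$, condition \eqref{flat} gives
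$$\Pr\big(L_j(\lambda v)=y\big)\lesssim\tau(y)\cdot\frac H{R^2}\cdot\frac1H\lesssim R^{-2}.$$
The event $w_S=w$ prescribes $L_j(\lambda v)$, and given $\lambda v$ it prescribes $t_j$. So its probability is $\lesssim R^{-4}$.
\end{proof}

\subsection{The descent}

The next proposition trades a large atom for small ones.

\begin{proposition}\label{descent}
Let $\at{u_0}_{i_0}$ be an atom with $|u_0|\le R^4$, and let $\cU$ be a set of at most $R^{3.1}$ rational numbers. There is a legal set $T$, disjoint from $\cU$, with $|T|\lesssim R^{0.04}$, such that
$$\at{u_0}_{i_0}-\sum_{b\in T}\{b\}$$
is a sum of $\lesssim R^{0.04}$ small atoms.
\end{proposition}

\begin{proof}
Put $K=(mk)^{200}$. By Chebyshev's estimates we can choose distinct primes $\ell_1,\dots,\ell_k$ between $2mkK$ and $4mkK$. The number $D=2m\ell_1\cdots\ell_k$ is small. Put $H_g=R^4/K^g$.

We grow a random tree of atoms, in which an atom $\at u_i$ of generation $g$ has $|u|\le H_g$. The root is $\at{u_0}_{i_0}$, of generation $0$. If $H_g<D$, the atoms of generation $g$ are small, and we stop.

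Otherwise let $\at u_i$ be of generation $g$. Choose $q$ uniformly among the integers in $[1,H_g]$ for which the point $v=(u+a_iq,q)$ satisfies two conditions:
\begin{enumerate}
\item[1)] $\ell_j$ divides $L_j(v)=u+(a_i-a_j)q$ for every $j\neq i$;
\item[2)] $v$ is admissible; it is even if $2mkH_g>R^2/4$, and odd otherwise.
\end{enumerate}
These conditions determine one class of $q$ modulo $D/\ell_i$, so there are $\gtrsim H_g$ choices. We have $\|v\|\le2mkH_g$, and the integers $u_j=L_j(v)/\ell_j$ satisfy $|u_j|\le H_{g+1}$. Since $L_i(v)=u$, the rules \eqref{atoms} give
\begin{equation}\label{step}
\at u_i=[v]+\sum_{j\neq i}\ \sum_{l\neq j}\big(\at{\ell_j}_l+\at{u_j}_l\big).
\end{equation}
The $(k-1)^2$ atoms $\at{u_j}_l$ are the children of $\at u_i$. Fresh random choices are made for each of them.

The shape of the tree is not random. Its depth is at most $1+4\log R/\log K$, so it has $\lesssim R^{0.04}$ vertices. Each $u_j$ is an injective function of $q$. Hence an atom of generation $g\geq1$ takes any given value with probability $\lesssim1/H_g$. For the point $v$ attached to such an atom it follows that
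\begin{equation}\label{probs}
\Pr(v=w)\lesssim H_g^{-2},\qquad \Pr\big(L_j(v)=y\big)\lesssim H_g^{-1}
\end{equation}
for all $w$, $j$ and $y$. At the root we have $\Pr(v=w)\lesssim H_0^{-1}=R^{-4}$.

We now form a family of random points. If $v$ is even, then $[v]=\{v\}$, and we put $v$ itself in the family. If $v$ is odd, then $[v]=-\{v\}$ and $g\geq1$. In this case we put in the family a scattering of $v$, with $H=2mkH_g$; condition \eqref{flat} holds by \eqref{probs}. Adding the identities \eqref{step} over the tree, we see that $\at{u_0}_{i_0}$ is the sum of $\{w\}$ over the members $w$, plus $\lesssim R^{0.04}$ small atoms.

The family has $\lesssim R^{0.04}$ members, and we claim that it is well spread. Property (a) holds for scattered points by Lemma \ref{scatter}. It holds for the even points $v$ by the estimates above, since $H_g\gtrsim R^2$ for them. As for (b), the parameters $t_j$ of a scattering affect no member outside that scattering. So Lemma \ref{scatter} deals with every pair that contains a scattered point. An even point $v=(u,0)+qe_i$ of generation $g$ slides with $q$, given the choices at all the other vertices of generation at most $g$. This deals with the remaining pairs, if we let the point of later or equal generation slide.

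By Lemma \ref{select}, for some outcome the ratios are distinct and lie outside $\cU$. They form the set $T$. It is legal, because every odd member is a scattered point and so lies in the rhombus.
\end{proof}

\subsection{Proof of Theorem \ref{split}}

By Lemma \ref{bulk}, $-\sum_{b\in\Omega}[b]$ is a sum of $\lesssim R^3$ atoms of size at most $R^3$. Apply Proposition \ref{descent} to these atoms one after another, taking for $\cU$ the set of ratios used so far. This is allowed, since $|\cU|\lesssim R^{3.04}$ at all times. We obtain a legal set $T_1$ with $|T_1|\lesssim R^{3.04}$ such that
$$\sigma=-\sum_{b\in\Omega}[b]-\sum_{b\in T_1}\{b\}$$
is a sum of $\lesssim R^{3.04}$ small atoms.

By its definition, $\sigma$ is an integral combination of classes $[v]$. Proposition \ref{signed} therefore writes it as a sum of $\lesssim R^{3.04}$ terms $-\{v\}$ with $v$ small. A fixed small point satisfies \eqref{flat} trivially, with $H$ small. Scatter these points one after another. By Lemmas \ref{select} and \ref{scatter}, we can do it so that all the ratios obtained are distinct and lie outside $T_1$; again the number of ratios used stays $\lesssim R^{3.04}$.

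Adding them to $T_1$, we get a legal set $T$ with $|T|\le R^{3.1}$ and
$$\sum_{b\in T}\{b\}=-\sum_{b\in\Omega}[b].$$
By \eqref{toggle}, the set $B=\Omega\triangle T$ satisfies \eqref{goal}. It is non-empty because $|\Omega|\geq R^4$, and it has at most $R^7$ elements. \qed

\section{Applications and open problems}

The Two Osculating Points Problem of \cite[\S3.2]{BP} predicts that only finitely many hyperplanes have contact $n_1$ at one point of a curve and $n_2$ at another, if $n_1+n_2=n+2$. This fails by an unbounded margin, even for osculating hyperplanes.

\begin{corollary}
For all $c,m\geq2$ there is a monomial curve whose general osculating hyperplane has contact of order at least $c$ with the curve at $m-1$ other points.
\end{corollary}

\begin{proof}
Take the curve of Theorem \ref{main}. The osculating hyperplane at $\phi(t_0)$ is given by the section $F_A(t/t_0)$. By Lemma \ref{dict}, this section vanishes to order at least $c$ at $t=zt_0$ whenever $z^m=1$.
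\end{proof}

For $m=2$ we obtain a statement on the simplest exponential equation.

\begin{corollary}
There are absolute constants $\gamma,\gamma'>0$ with the following properties. For a polynomial $f$ of degree $d\geq2$, the equation $(-1)^x=f(x)$ has at most $d+\gamma'\log d$ integer solutions. For infinitely many $d$ there is an $f\in\bQ[x]$ of degree $d$ for which it has at least $d+\gamma\log d/\log\log d$ integer solutions.
\end{corollary}

\begin{proof}
Suppose that there are $d+c+1$ solutions, with $c\geq1$. Both parities occur among them, so the greatest common divisor of their differences is odd. After an affine change of variable, Theorem \ref{bound} gives $2^{c/2}\le2(d+c)$. This proves the first assertion. The proof of Theorem \ref{main} gives, for every $c\geq2$, an $f$ of degree $d\le(2c)^{Cc}$ with at least $d+c+1$ solutions. By the first assertion $d$ tends to infinity with $c$, and the second follows.
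\end{proof}

We do not settle the following questions.
\begin{enumerate}
\item[1)] For a fixed prime $m$, can the bound in Theorem \ref{main} be lowered to $C^c$? This would match Theorem \ref{bound}.
\item[2)] Our curves are smooth away from the two fixed points of the torus action, but we do not control the singularities there. Are there smooth examples in every codimension?
\item[3)] Can a number $z$ that is not a root of unity occur in arbitrarily large codimension? Are there only finitely many examples with such a $z$ for each $n$, as Corvaja and Zannier expect?
\item[4)] Does the conjecture of Bolognesi and Pirola hold for $n=4$?
\end{enumerate}

\end{document}
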